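\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{How Much Corruption Can Shotgun Assembly Tolerate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the assembly of a random sequence of length $n$ from shotgun reads of length $L$, each of which an adversary may change by $\eps L$ edits. Ganguly, Mossel and R\'acz showed that sufficiently many long reads determine the sequence to within edit distance about $3\eps n$. They asked which read lengths and coverage depths suffice, what the best approximation factor is, and how the adversary should act. We give one inequality between read length, coverage and error rate that marks a sharp threshold for assembly. On one side, a polynomial-time algorithm orders all the reads and, for small $\eps$, achieves an approximation factor that tends to the optimal value $1$ as $\eps\to0$. On the other side, an explicit adversary forces every algorithm to get a constant fraction of the sequence wrong. For DNA with substitution errors, the critical error rate is $3/16$.
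\end{abstract}

\section{Introduction}

Shotgun sequencing produces many fragments of a genome, called \emph{reads}, from unknown random locations. An assembler must infer the genome from the overlaps between them. The reads contain errors, and the errors depend on the technology. They include insertions and deletions, and they can be systematic, so that repeated readings of one location are wrong in the same way.

It is therefore useful to know what can be guaranteed from a bound on the \emph{number} of errors alone. Given a read length, a coverage depth and an error budget per read, do the reads still determine how the genome is put together? If they do, how close to the true sequence can an assembler get?

For error-free reads of a random genome, the answer is known \cite{MBT}. The reads must be long enough to span the repeats and numerous enough to cover the genome, and these two separate requirements are sufficient. Ganguly, Mossel and R\'acz \cite{GMR} introduced the version in which each read is arbitrarily corrupted by $\eps L$ edits. For small $\eps$, they obtained edit distance close to $3\eps n$, using a read length and a coverage of order $1/\eps$ times the error-free requirements. The fundamental limits of this model were the main question they left open.

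In this paper we determine the threshold for assembly. Let the read length be $\beta\ln n$, and let the number of reads be $\alpha$ times the number needed for coverage. Assembly is possible if the quantity
\[
\Phi=\sup_{0<\theta\le1}\big[\,2-2\alpha(1-\theta)-\beta\theta\,I(4\eps/\theta)\,\big]
\]
is negative, and impossible if it is positive. Here $I(\delta)$ is the exponent of the probability that two random strings are within relative distance $\delta$. Read length and coverage are now coupled, because an adversary can spend its whole budget on the short overlaps that occur where coverage is thin. Inside the feasible region we improve the factor $3$ to $1+O(\sqrt{\eps\ln(1/\eps)})$, and we show that the limit $1$ cannot be improved.

The algorithm examines overlaps from longest to shortest, as the greedy algorithm of \cite{MBT} does, and compares corrupted overlaps as in \cite{GMR}. Insertions and deletions hide which read is the last one in a contig, so we locate the ends of contigs through distances in the overlap graph. The adversary uses the exchange at interleaved repeats of Ukkonen and Pevzner \cite{Ukkonen,Pevzner}, in the form for unbridged repeats from \cite{BBT}, and applies it at the centers of approximate repeats.

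Independent noise behaves differently. Below a certain noise level it does not change the requirements on read length and coverage for a random genome \cite{MRTM}, and related results hold for genomes with repeats \cite{LKT}. Those results average the noise over many reads. Under adversarial noise, every positive error rate raises both requirements.

\section{Problem Setting}

\subsection{The Shotgun Read Model}

We use the model of \cite{GMR}. The genome $X$ is uniform on $\Sigma^n$, where $|\Sigma|=q\ge2$. We write $X[a,b)$ for its symbols in positions $a,\dots,b-1$. For constants $\alpha,\beta>0$, let
\[
L=\lceil\beta\ln n\rceil,\qquad N=\lceil\alpha n\ln n/L\rceil .
\]
Thus $\alpha=1$ corresponds to the Lander--Waterman coverage \cite{LW}. The \emph{positions} $p_1,\dots,p_N$ of the reads are independent of each other and of $X$, and uniform on $\{0,\dots,n-L\}$. The \emph{source} of read $i$ is $X[p_i,p_i+L)$. All parameters other than $n$ are fixed, and ``with high probability'' (w.h.p.) refers to $n\to\infty$.

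\subsection{The Adversarial Error Model}

Let $d$ be either the edit distance $\ed$, as in \cite{GMR}, or the Hamming distance, which allows substitutions only. Fix $\eps>0$ and put $D=\lfloor\eps L\rfloor$. An adversary who knows $X$ and all the positions replaces each source by a string $r_i$ with
\[
d\big(r_i,X[p_i,p_i+L)\big)\le D .
\]
The assembler receives $r_1,\dots,r_N$ and knows the parameters.

We consider two goals. A \emph{layout} is a list of all the reads such that, in the list or in its reversal, read $j$ comes after read $i$ whenever $p_j>p_i+W$, where $W=(\ln n)^4$. An assembler has \emph{approximation factor} $C$ if, against every adversary, its output $Y$ satisfies $\ed(X,Y)\le C\eps n$ w.h.p.

\begin{question}[\cite{GMR}]\label{q}
For which read lengths and numbers of reads is approximate reconstruction possible? What is the best approximation factor, and what is the best strategy for the adversary?
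\end{question}

Let $\tail_t(u)$ and $\head_t(u)$ be $u$ with its first $t$ and its last $t$ symbols removed, respectively. Both metrics have the following standard properties.
\begin{itemize}
\item[(D1)] Applying $\tail_t$ to two strings does not increase their distance, and neither does applying $\head_t$.
\item[(D2)] $d(uu',vv')\le d(u,v)+d(u',v')$.
\item[(D3)] Two strings at distance at most $2D$ have a \emph{midpoint}, a string within $D$ of both.
\end{itemize}

\section{The Error-Free Case and Earlier Bounds}

When $\eps=0$, one can ask for exact reconstruction.

\begin{theorem}[\cite{MBT}]\label{noiseless}
Let $\eps=0$. If $\alpha>1$ and $\beta>2/\ln q$, then $X$ can be reconstructed w.h.p. If $\alpha<1$ or $\beta<2/\ln q$, it cannot.
\end{theorem}

For $\eps>0$, it is shown in \cite{GMR} that every factor $C>3$ is achievable when $\eps<\eps_0(C)$, $\beta\ge C_1/\eps$ and $\alpha\ge C_2/\eps$, for suitable constants $C_1,C_2$. The authors also remark that a variant of their algorithm achieves some constant factor with $\alpha$ and $\beta$ independent of $\eps$. We will not use these results in the proofs.

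\section{Main Results}

Let $U_m,V_m$ be independent and uniform on $\Sigma^m$. Following the approach of \cite{AW} to alignment scores, define
\begin{align*}
\gamma&=\lim_{m\to\infty}\tfrac1m\E\,d(U_m,V_m),\\
I(\delta)&=-\lim_{m\to\infty}\tfrac1m\ln\Pr\big(d(U_m,V_m)\le\delta m\big),\qquad\delta>0 .
\end{align*}
Lemma~\ref{rate} below shows that the limits exist. We write $\gamma_{\ed}$ for the value of $\gamma$ when $d=\ed$. Let
\begin{equation}\label{phi}
\varphi(\theta)=2-2\alpha(1-\theta)-\beta\theta I(4\eps/\theta),\qquad
\Phi=\sup_{0<\theta\le1}\varphi(\theta).
\end{equation}
To interpret \eqref{phi}, notice that consecutive reads overlap in at most $\theta L$ symbols at about $n^{1-\alpha(1-\theta)}$ places. Roughly $n^{\varphi(\theta)}$ pairs of such overlaps are within distance $4D$ of each other.

\begin{theorem}\label{main}
The following hold for either metric and every $\eps>0$.
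\begin{enumerate}
\item[(a)] If $\Phi<0$, there is a polynomial-time algorithm that, w.h.p.\ over $X$ and the positions, outputs a layout against every adversary.
\item[(b)] If $\Phi>0$, then for every $\delta>0$ there is a randomized adversary with the following property for all large $n$. Every assembler outputs a layout with probability at most $\delta$, and outputs a string $Y$ with $\ed(X,Y)\le(\gamma_{\ed}/2-\delta)n$ with probability at most $\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{factor}
There are constants $\eps_0,C_0>0$, depending only on $q$, such that the following hold for either metric and $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $\Phi<0$, a randomized polynomial-time assembler has approximation factor $1+C_0\sqrt{\eps\ln(1/\eps)}$.
\item[(b)] For all $\alpha$ and $\beta$, no assembler has approximation factor $1-C_0/\ln(1/\eps)$.
\end{enumerate}
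\end{theorem}

Together, these theorems answer Question~\ref{q} for small $\eps$.

\begin{cor}
Fix $C>1$. For all sufficiently small $\eps$, the factor $C$ is achievable if $\Phi<0$ and is not achievable if $\Phi>0$. A fixed factor $C<1$ is not achievable for any sufficiently small $\eps$.
\end{cor}

The extreme points of the feasible region have simple descriptions.

\begin{cor}\label{crit}
If $\eps\ge\gamma/4$, then $\Phi>0$ for all $\alpha,\beta$. If $\eps<\gamma/4$, let
\[
\beta_{\rm crit}=\frac{2}{I(4\eps)},\qquad
\alpha_{\rm crit}=\frac1{1-4\eps/\gamma}.
\]
Then $\Phi>0$ if $\beta<\beta_{\rm crit}$ or $\alpha<\alpha_{\rm crit}$. If one of $\alpha,\beta$ exceeds its critical value, then $\Phi<0$ once the other is large enough. Finally, if $\alpha>1$ and $\beta>2/\ln q$, then $\Phi<0$ for all small $\eps$.
\end{cor}

Thus any read length and coverage strictly inside the region of Theorem~\ref{noiseless} suffice at a small enough error rate.

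For substitutions, the distance is binomial. Hence $\gamma=1-1/q$, and
\[
I(\delta)=\delta\ln\frac\delta\gamma+(1-\delta)\ln\frac{1-\delta}{1-\gamma}\qquad(\delta\le\gamma).
\]
For DNA the critical error rate is therefore $3/16$, and Table~\ref{tab} lists other critical values. For edits with $q=4$, simulations in \cite{GMR} suggest $\gamma_{\ed}\approx0.51$, which would put the critical error rate near $13\%$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
$\eps$ & $\to0$ & $0.01$ & $0.05$ & $0.10$ & $0.15$\\
\midrule
$\beta_{\rm crit}$ & 1.44 & 1.70 & 3.00 & 7.30 & 37.0\\
$\alpha_{\rm crit}$ & 1.00 & 1.06 & 1.36 & 2.14 & 5.00\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Critical values for substitutions and $q=4$}
\label{tab}
\end{table}

We end this section with the facts about $I$ that we need.

\begin{lemma}\label{rate}
The limits $\gamma$ and $I(\delta)$ exist, and for every $m$,
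\[
\E\,d(U_m,V_m)\ge\gamma m,\quad
\Pr\big(d(U_m,V_m)\le\delta m\big)\le e^{-mI(\delta)} .
\]
The function $I$ is nonincreasing and continuous, is positive exactly on $(0,\gamma)$, and tends to $\ln q$ as $\delta\to0$. Moreover, for $0<\rho\le1$ and any string $z$,
\begin{equation}\label{ball}
|\{x\in\Sigma^m:\ed(x,z)\le\rho m\}|\le(6eq/\rho)^{\rho m}.
\end{equation}
\end{lemma}

\begin{proof}
By (D2), the expectation is subadditive in $m$ and the probability is supermultiplicative. Fekete's lemma gives the limits and the two inequalities. Property (D2) also makes the finite, nonincreasing function $I$ midpoint convex, hence continuous on $(0,\infty)$. The bounded differences inequality \cite{McD} gives $I>0$ below $\gamma$ and $I=0$ above $\gamma$.

For \eqref{ball}, we may assume $|z|\le2m$. An edit script then has at most $3m$ steps. At most $\rho m$ of them are edits, each of one of $2q$ kinds. The number of scripts is at most $(2q)^{\rho m}\sum_{j\le\rho m}\binom{3m}{j}\le(6eq/\rho)^{\rho m}$. It follows that $\ln q-\delta\ln(6eq/\delta)\le I(\delta)\le\ln q$ for $\delta\le1$. In particular, $\gamma>0$.
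\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
The claims that $\Phi>0$ follow by evaluating $\varphi$ at $\theta=1$ and at $\theta=4\eps/\gamma$. For any $\theta_1\in(0,1)$, monotonicity gives
\[
\Phi\le\max\{2-2\alpha(1-\theta_1),\ 2-\beta\theta_1I(4\eps/\theta_1)\}.
\]
Taking $\theta_1$ close to $1$, or slightly above $4\eps/\gamma$, proves the claims about large $\alpha$ and large $\beta$. For the last claim, take $\theta_1$ with $\alpha(1-\theta_1)>1$. On $[\theta_1,1]$ we have
\[
\varphi(\theta)\le(1-\theta)(2-2\alpha)+\theta\big(2-\beta I(4\eps/\theta_1)\big),
\]
which is negative for small $\eps$.
\end{proof}

\section{Recovering the Layout}\label{layout}

We now prove Theorem~\ref{main}(a). For $0\le t<L$, say that the ordered pair $(i,j)$ \emph{passes at shift $t$} if
\[
d\big(\tail_t(r_i),\head_t(r_j)\big)\le2D .
\]
By (D1) and the triangle inequality, the pair passes at shift $t$ whenever $p_j=p_i+t$. For the same reasons, a pair that passes at shift $t$ satisfies
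\begin{equation}\label{four}
d\big(X[p_i+t,p_i+L),\,X[p_j,p_j+L-t)\big)\le4D .
\end{equation}

Letting $\theta\to0$ in \eqref{phi} shows that $\Phi<0$ forces $\alpha>1$. We can thus fix $\eta\in(0,1/2)$ with $(4+2\alpha)\eta<-\Phi$ such that, for large $n$,
\[
t_0:=\lceil\eta L\rceil\le T:=\lceil(1+\eta)L/\alpha\rceil<L .
\]
Put $\Delta=\lceil(\ln n)^2\rceil$.

\subsection{The Algorithm}

We build an undirected graph on the reads, starting with no edges. Let $\dist$ denote graph distance. A read $v$ in a component $\mathcal C$ is \emph{peripheral} if $\dist(v,u)\ge\diam(\mathcal C)-3\Delta$ for some $u\in\mathcal C$. The \emph{weight} of $v$ is $2$ if $|\mathcal C|\le\Delta$. Otherwise it is $1$ if $v$ is peripheral and $0$ if it is not.

For $t=0,1,\dots,T$, stage $t$ joins $i$ and $j$ whenever $(i,j)$ is \emph{eligible} and passes at shift $t$. For $t\le t_0$, all pairs of distinct reads are eligible. For $t>t_0$, a pair is eligible if its weights at the start of the stage sum to at least $2$. After stage $T$, we choose a peripheral read $v_0$ and list the reads in order of distance from $v_0$. This takes polynomial time.

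\subsection{Analysis}

For the analysis, number the reads so that $p_1\le\dots\le p_N$. Let $g_k=p_{k+1}-p_k$ for $1\le k<N$, and let $g_0=g_N=\infty$. An index $k$ with $g_k\ge t$ is a \emph{$t$-gap}. Its location is $p_k$, or $p_1$ if $k=0$. An \emph{anchor} is the set of all reads with positions in $[p_a,p_b]$, where $p_b-p_a\ge L$ and $g_k\le t_0$ for $a\le k<b$.

\begin{lemma}\label{typical}
There is a constant $K$ such that the following hold w.h.p.
\begin{itemize}
\item[(P1)] Every interval of length $L$ contains $O(\ln n)$ read positions.
\item[(P2)] Every $T$ consecutive integers in $[0,n-L]$ include a read position.
\item[(P3)] Every interval of length $KL$ in $[0,n-L]$ contains an anchor.
\item[(P4)] For $t_0<t\le T$, the number of $t$-gaps is at most $n^{1-\alpha t/L+2\eta}$. The number of pairs of distinct $t$-gaps within distance $2W$ is at most $n^{1-2\alpha t/L+2\eta}$.
\end{itemize}
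\end{lemma}

Let $\mathcal P_t$ be the set of all pairs of reads if $t\le t_0$. For $t>t_0$, let it consist of the pairs in which both reads are within $W$ of some $t$-gap, together with the pairs in which one read is within $W$ of two distinct $t$-gaps. These sets depend only on the positions.

\begin{lemma}\label{far}
W.h.p., there are no $t\le T$ and $(i,j)\in\mathcal P_t$ with $|p_i-p_j|\ge L$ for which \eqref{four} holds.
\end{lemma}

Call an edge \emph{short} if the positions of its ends differ by less than $L$.

\begin{lemma}\label{geometry}
Assume (P1) and (P3). Suppose that all edges are short and that consecutive reads in each anchor are adjacent. Let $\mathcal C$ be a component with first read $a$ and last read $b$.
\begin{enumerate}
\item[(i)] If $\mathcal C$ meets an anchor, or has reads on both sides of it, then $\mathcal C$ contains that anchor.
\item[(ii)] For reads $u\le v\le w$ in $\mathcal C$,
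\[
\dist(u,w)\ge\dist(u,v)+\dist(v,w)-2\Delta .
\]
\item[(iii)] Every read of $\mathcal C$ whose position is within $(K+1)L$ of $p_a$ or $p_b$ is peripheral.
\item[(iv)] Every peripheral read of $\mathcal C$ is at graph distance at most $5\Delta$ from $a$ or from $b$.
\end{enumerate}
\end{lemma}

We prove the lemmas at the end of the section. Assuming the events of Lemmas~\ref{typical} and~\ref{far}, we show by induction that after stage $t$:
\begin{itemize}
\item all edges are short, and
\item reads $k$ and $k+1$ are in the same component whenever $g_k\le t$.
\end{itemize}
For $t\le t_0$, this follows from Lemma~\ref{far} and the definition of the test. These stages also make consecutive reads in each anchor adjacent.

Let $t>t_0$, and consider the graph at the start of stage $t$. If a component has first read $a$ and last read $b$, then $a-1$ and $b$ are distinct $t$-gaps, by induction. By (P2), their locations are within $L$ of $p_a$ and $p_b$. Since edges are short and $\Delta L=o(W)$, Lemma~\ref{geometry}(iv) places every read of weight $1$ within $W$ of one of these gaps. A read of weight $2$ is within $W$ of both. Hence every eligible pair belongs to $\mathcal P_t$, and by Lemma~\ref{far} the new edges are short.

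Next suppose that $g_k=t$ and that reads $k$ and $k+1$ lie in different components. We claim that the pair is eligible. This is clear if both weights are positive, so suppose that one of the reads has weight $0$. By Lemma~\ref{geometry}(iii), its component extends beyond both ends of $[p_k-KL,p_k+KL]$. By (P3) and Lemma~\ref{geometry}(i), it contains an anchor in $[p_k-KL,p_k]$ and an anchor in $[p_k,p_k+KL]$. Since $p_{k+1}<p_k+L$, the other read lies between these two anchors, and so does its whole component. That component has $O(\ln n)\le\Delta$ reads, so the other read has weight $2$. This proves the claim. The pair $(k,k+1)$ passes at shift $t$, which completes the induction.

By (P2), the graph is connected after stage $T$. By Lemma~\ref{geometry}(iv), $v_0$ is within graph distance $5\Delta$ of read $1$ or read $N$; by symmetry, say read $1$. For $u\le v$, Lemma~\ref{geometry}(ii) gives
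\[
\dist(v_0,v)-\dist(v_0,u)\ge(p_v-p_u)/L-12\Delta .
\]
The right side is positive when $p_v-p_u>W$. So the output is a layout, and Theorem~\ref{main}(a) follows.

\begin{proof}[Proof of Lemma~\ref{typical}]
Property (P1) is a Chernoff bound. For the others, a given set of $s$ integers in $[0,n-L]$ contains no read position with probability at most $e^{-Ns/n}\le n^{-\alpha s/L}$. A union bound gives (P2).

An interval of length $3L$ that contains no anchor contains $t_0$ consecutive integers with no read position. So (P3) fails with probability at most $n(3Ln^{-\alpha\eta})^{\lfloor K/3\rfloor}$, which is $o(1)$ for large $K$.

For (P4), note that $n^{\alpha t/L}=O(n^{1+\eta})$ when $t\le T$. The location of a finite $t$-gap is followed by $t-1$ unoccupied integers, and these stretches are disjoint for distinct gaps. The expected number of $t$-gaps is therefore
\[
2+O(n^{1-\alpha t/L})=O(n^{1-\alpha t/L+\eta}).
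\]
The expected number of close pairs of finite $t$-gaps is $O(Wn^{1-2\alpha t/L})$. Under (P2), a close pair involving an infinite gap requires a finite $t$-gap within $O(W)$ of an end of the genome. The expected number of those is $O(Wn^{-\alpha t/L})=O(Wn^{1-2\alpha t/L+\eta})$. Apply Markov's inequality and take a union bound over $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{far}]
Condition on positions that satisfy Lemma~\ref{typical}. By (P1) and (P4) for $t>t_0$, and by $N=O(n)$ for $t\le t_0$,
\[
|\mathcal P_t|\le n^{2-2\alpha t/L+(4+2\alpha)\eta+o(1)} .
\]
If $|p_i-p_j|\ge L$, the two strings in \eqref{four} are independent and uniform. With $\theta=1-t/L$, Lemma~\ref{rate} bounds the probability of \eqref{four} by $n^{-\beta\theta I(4\eps/\theta)}$. The union bound over all $t$ and all pairs is $n^{\Phi+(4+2\alpha)\eta+o(1)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{geometry}]
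An anchor is connected, and a short edge cannot jump over it. This gives (i).

We next show that reads $u,v\in\mathcal C$ with $|p_u-p_v|\le(K+1)L$ satisfy $\dist(u,v)\le\Delta$. Choose an anchor within $KL$ to the left of both reads, and one within $KL$ to the right of both. If there is no room on one side, no anchor is needed there. Any excursion of a $u$--$v$ path beyond one of these anchors starts and ends in the anchor, so it can be replaced by a walk inside the anchor. This gives a path whose positions lie in an interval of length $O(L)$. By (P1), it has $O(\ln n)\le\Delta$ vertices.

For (ii), a shortest $u$--$w$ path visits a read whose position is within $L$ of $p_v$. That read is within graph distance $\Delta$ of $v$.

For (iii), let $u\le w$ attain the diameter. By (ii), both $\dist(a,w)$ and $\dist(u,b)$ are at least $\diam(\mathcal C)-2\Delta$. The reads in (iii) are within graph distance $\Delta$ of $a$ or $b$, so they are peripheral.

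For (iv), let $\dist(v,u)\ge\diam(\mathcal C)-3\Delta$. If $u\ge v$, then (ii) gives
\[
\diam(\mathcal C)\ge\dist(a,u)\ge\dist(a,v)+\diam(\mathcal C)-5\Delta .
\]
The case $u\le v$ is symmetric, with $b$ in place of $a$.
\end{proof}

\section{From a Layout to a Sequence}

We now prove Theorem~\ref{factor}(a). A layout has already been found, and (P1) and (P2) hold. Substitutions are edits, so all tests in this section use $d=\ed$. The idea is to chain reads with small overlaps and to switch from each read to the next at a random aligned symbol. Most such switches introduce no error. Put
\begin{gather*}
\zeta=\sqrt{\eps\ln(1/\eps)},\quad \ell=\lceil\zeta L\rceil,\quad B=\lceil9\eps L\log_2(1/\eps)\rceil,\\
M=\lceil(\ln n)^6\rceil,\qquad H=(\ln n)^8 .
\end{gather*}
For large $n$, the ratios $\ell/L$, $B/\ell$ and $D/\ell$ are at most an absolute constant times $\zeta$. We choose $\eps_0\le1/10$ so small that $\ell>B+5D$ and $L\ge4\ell+11D$.

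\subsection{The Algorithm}

Cut the layout into \emph{batches} of consecutive reads, each of size between $M$ and $2M$. Inside a batch, draw an arc $i\to j$ if $(i,j)$ passes at some shift $t\in[L-2\ell,L-\ell]$. For each arc, fix one such $t$ and an optimal alignment of $\tail_t(r_i)$ with $\head_t(r_j)$. A \emph{splice} is a pair $(u,v)$ of indices in $r_i$ and $r_j$, counted from $0$, that this alignment matches with equal symbols. Each arc has at least $\ell-3D$ splices, and each splice satisfies
\begin{equation}\label{splice}
|u-t-v|\le2D,\quad u\ge L-2\ell,\quad v\le2\ell+D .
\end{equation}

If a batch has a directed cycle, it outputs the empty string. Otherwise, take a longest directed path $i_1\to\dots\to i_s$. On each arc $i_c\to i_{c+1}$, choose a splice $(u_c,v_{c+1})$ uniformly and independently. The batch outputs the concatenation of $r_{i_c}[v_c,u_c)$ for $1<c<s$, and votes for the orientation of the layout in which $i_1$ precedes $i_s$. We concatenate the outputs of the batches in the orientation that receives more votes.

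\subsection{Analysis}

Orient the layout from left to right. Let $a_k$ be the position of the first read of batch $k$. After the last batch, let $a_{k+1}$ be the largest read position. The reads of batch $k$ have positions in $[a_k-W,a_{k+1}+W]$, and every read with position in $(a_k+W,a_{k+1}-W)$ belongs to it. By (P1) and (P2),
\[
a_{k+1}-a_k=\Omega(M)\quad\text{and}\quad a_{k+1}-a_k=O(ML).
\]
So each batch spans at most $H$ positions. The intervals $[a_k,a_{k+1})$ are disjoint and cover all but $O(W)$ positions of $X$.

Call a position $x$ \emph{bad} in either of two cases:
\begin{itemize}
\item The interval $[x,x+\ell)$ lies in $[0,n-L]$ and contains no read position.
\item There are increasing sequences $x=x_1<\dots<x_m$ and $y_1<\dots<y_m$, with $m\le L$ and $|y_1-x|\le2H$, as follows. Each sequence skips at most $4D$ integers between its first and last terms, $X[x_c]=X[y_c]$ for all $c$, and $x_c\ne y_c$ for at least $B$ values of $c$.
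\end{itemize}
The first case has probability at most $n^{-\alpha\zeta}$. In the second case, the map $x_c\mapsto y_c$ is increasing, so its nontrivial pairs form disjoint paths. The required equalities therefore hold with probability at most $q^{-B}\le\eps^{9\eps L}$. The number of choices for the two sequences is at most
\[
O(HL)\binom{L+4D}{4D}^2\le O(HL)\,\eps^{-8\eps L}.
\]
So each position is bad with probability $n^{-\Omega(1)}$.

Call batch $k$ \emph{clean} if $[a_k-2W,a_{k+1}+2W]$ contains no bad position. By Markov's inequality, w.h.p.\ only $n^{1-\Omega(1)}$ batches are not clean. This event does not depend on the adversary's choices, since it follows from a bound on the number of bad positions.

Fix an alignment of cost at most $D$ between each read and its source. Let $\psi_i(u)$ be $p_i$ plus the number of source symbols consumed before the step that consumes symbol $u$ of $r_i$. Then $|\psi_i(u)-p_i-u|\le D$, and for $v\le u$,
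\begin{equation}\label{piece}
\ed\big(r_i[v,u),X[\psi_i(v),\psi_i(u))\big)\le D .
\end{equation}
The \emph{mismatch} of a splice $(u,v)$ on an arc $i\to j$ is $|\psi_i(u)-\psi_j(v)|$.

\begin{lemma}\label{mismatch}
Let $i\to j$ be an arc with shift $t$ in a clean batch. Then $|p_j-p_i-t|\le4D$. Every splice has mismatch at most $8D$, and at most $B+2D$ splices have nonzero mismatch.
\end{lemma}

We prove this below. It shows that each arc in a clean batch advances the position by at least $L-2\ell-4D\ge L/2$ and by at most $L$. In particular, the batch has no directed cycle.

By cleanness, a read with position in $(a_k+W,a_{k+1}-W-L)$ has an outgoing arc. Likewise, a read with position in $(a_k+W+L,a_{k+1}-W)$ has an incoming arc. A longest path therefore has $\Omega(M/L)$ arcs and advances by $\Omega(M)$, which is much larger than $W$. It cannot be extended, so it starts within $O(W)$ of $a_k$ and ends within $O(W)$ of $a_{k+1}$. Hence every clean batch votes correctly, and the correct orientation wins.

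By \eqref{piece}, the piece $r_{i_c}[v_c,u_c)$ is within edit distance $D$ of $X[\psi_{i_c}(v_c),\psi_{i_c}(u_c))$. This interval has length at least $L-4\ell-3D\ge8D$. Moving its left end to $\psi_{i_{c-1}}(u_{c-1})$ costs the mismatch of the preceding splice, and makes consecutive intervals abut. So the output of a clean batch differs from $X[a_k,a_{k+1})$ by at most $D$ edits per arc, plus the chosen mismatches, plus $O(W)$.

The terms $O(W)$ sum to $O(WN/M)=o(n)$. Each batch that is not clean contributes $O(H)$ edits, which also sums to $o(n)$. The paths in the clean batches have at most $(1+o(1))n/(L-2\ell-4D)$ arcs in total. Given the reads, their mismatches are independent, lie in $[0,8D]$, and have mean at most $8D(B+2D)/(\ell-3D)$. By Hoeffding's inequality, w.h.p.
\[
\ed(X,Y)\le\frac{nD}{L-2\ell-4D}\left(1+\frac{8(B+2D)}{\ell-3D}\right)+o(n).
\]
This is at most $(1+C_0\zeta)\eps n$, which proves Theorem~\ref{factor}(a).

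\begin{proof}[Proof of Lemma~\ref{mismatch}]
Call a symbol of a read \emph{original} if it is aligned to an equal symbol of the source. Each read has at most $D$ other symbols. Consider the splices $(u,v)$ in which both symbols are original. They include all but $2D$ of the splices, so there are at least $\ell-5D>B$ of them. Their values $\psi_i(u)$ and $\psi_j(v)$ form increasing sequences $(x_c)$ and $(y_c)$ with $X[x_c]=X[y_c]$.

A position skipped by $(x_c)$ is of one of three kinds:
\begin{itemize}
\item It is not aligned to an equal symbol of $r_i$. There are at most $D$ of these.
\item It is aligned to a symbol of $\tail_t(r_i)$ that is in no splice. There are at most $2D$ of these.
\item It is aligned to a symbol that is spliced to a non-original symbol of $r_j$. There are at most $D$ of these.
\end{itemize}
So $(x_c)$ skips at most $4D$ positions, and the same holds for $(y_c)$. Since $x_1$ is not bad, fewer than $B$ indices have $x_c\ne y_c$. Thus at most $B+2D$ splices have nonzero mismatch, and at least one has mismatch zero.

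By \eqref{splice}, every splice satisfies
\[
\big|\psi_i(u)-\psi_j(v)-(p_i+t-p_j)\big|\le4D .
\]
A splice of mismatch zero gives $|p_j-p_i-t|\le4D$, and the bound $8D$ follows for all the others.
\end{proof}

\section{Strategies for the Adversary}

\subsection{Local Errors}

We first prove Theorem~\ref{factor}(b). Identify $\Sigma$ with $\mathbb Z_q$ and let $b=\lceil1/\eps\rceil+1$. In each of the $\lfloor n/b\rfloor$ consecutive blocks of length $b$, the adversary adds $1$ to a uniformly chosen symbol. It then takes all reads from the resulting string $X'$. For large $n$, each read meets at most $L/b+2\le D$ blocks, so this is allowed.

Given $X'$ and the positions, $X$ is uniform on a set of $b^{\lfloor n/b\rfloor}$ strings. By \eqref{ball}, any output $Y$ satisfies
\[
\Pr\big(\ed(X,Y)\le\rho n\big)\le(6eq/\rho)^{\rho n}\,b^{-\lfloor n/b\rfloor}.
\]
Write $\Lambda=\ln(1/\eps)$ and take $\rho=(1-C_0/\Lambda)\eps$. For small $\eps$ we have $(\ln b)/b\ge\eps(\Lambda-1)$, while $\rho\ln(6eq/\rho)\le\eps(\Lambda-C_0+C_q)$ for a constant $C_q$ depending only on $q$. The probability tends to zero if $C_0>C_q+1$.

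\subsection{Hiding Rearrangements}

We turn to Theorem~\ref{main}(b). Since $\Phi>0$, there is a $\theta\in(0,1)$ with $\varphi(\theta)>0$. Let $s=\lfloor\theta L/4\rfloor$ and $k=2s$. We need a family of close pairs of strings that is not concentrated on a few strings.

\begin{lemma}\label{relation}
There is a symmetric relation on $\Sigma^k$ with the following properties. Related strings are at distance at most $2D$. The fraction of related pairs is $\pi=n^{-\beta\theta I(4\eps/\theta)/2+o(1)}$. Each string is related to at most a fraction $n^{o(1)}\sqrt\pi$ of $\Sigma^k$.
\end{lemma}

A \emph{cut} $z$ is the boundary between positions $z-1$ and $z$. Its \emph{flanks} are $X[z-k,z)$ and $X[z,z+k)$. The cut is \emph{open} if no source has more than $k$ symbols on each side of it. Two cuts \emph{match} if both are open, their left flanks are related, and their right flanks are related.

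A \emph{block} of height $0$ is a single segment, called a \emph{leaf}. A block of height $h$ has the form
\[
S_0\mid \mathcal B\mid S_1\mid \mathcal B'\mid S_2 ,
\]
where $\mathcal B,\mathcal B'$ are blocks of height $h-1$, the bars are cuts, and the $S_i$ are segments called \emph{spacers}. The cuts before $\mathcal B$ and $\mathcal B'$ are \emph{partners}, and so are the cuts after them.

Fix a constant $h$. A \emph{frame} is a decomposition of $[0,n)$ as a block of height $h$ in which all spacers have length at least $3L$, and all leaves have length between $2^{-h}n(1-2/\ln n)$ and $2^{-h}n(1-1/\ln n)$. A frame has $m=2(2^h-1)$ pairs of partners, and there are $n^{2m-o(1)}$ frames. It is \emph{valid} if all partners match. Let $Z$ be the number of valid frames.

\begin{lemma}\label{moment}
$\E\,|Z/\E Z-1|\to0$.
\end{lemma}

The adversary chooses a valid frame $f$ uniformly at random, and does nothing if there is none. Every source lies in one \emph{home} segment of $f$, except possibly for an \emph{overhang} of $j\le k$ symbols across one cut. The home is unique because $2k<L$.

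Suppose that the overhang is on the right, so that it consists of the first $j$ symbols of the right flank $V$ of that cut. Let $V'$ be the right flank of the partner cut. By (D1) and (D3), the strings $V[0,j)$ and $V'[0,j)$ have a midpoint. The adversary replaces the overhang by such a midpoint, chosen as a function of the unordered pair $\{V[0,j),V'[0,j)\}$. Overhangs on the left are treated in the same way, and nothing else is changed. Each read stays within distance $D$ of its source.

Now exchange the two sub-blocks $\mathcal B,\mathcal B'$ of any block, moving each read with its home segment. This only changes which left flank meets which right flank within two pairs of partners. The new frame is therefore valid for the new genome and positions, and \emph{every corrupted read is unchanged}. These exchanges define an action of the automorphism group $\mathcal G$ of the complete binary tree of height $h$ on the valid triples $\xi=(X,(p_i),f)$. The assembler's input is constant on each orbit.

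We use the standard planting argument. The adversary's law gives a valid triple probability $1/Z$ times the common probability of each $(X,(p_i))$. The uniform law $Q$ on valid triples has $1/\E Z$ in place of $1/Z$. By Lemma~\ref{moment}, the two laws are at total variation distance $o(1)$. So we may work under $Q$, which is invariant under $\mathcal G$.

\emph{Layouts.} W.h.p.\ every leaf has a read in its middle third, and this event is invariant under $\mathcal G$. On this event, a layout determines the order of the leaves up to reversal. A given list is thus a layout for $g\xi$ for at most two elements $g\in\mathcal G$. The probability of success is at most $2/|\mathcal G|+o(1)$, where $|\mathcal G|=2^{2^h-1}$.

\emph{Sequences.} Let $g$ be uniform in $\mathcal G$, and let $X^g$ be the genome of $g\xi$. Let $P$ be the $Q$-probability that the output is within edit distance $(\gamma_{\ed}/2-\delta)n$ of the genome. Condition on the orbit and on the assembler's randomness, which fixes the output, and take two independent members of the orbit. Jensen's inequality and the triangle inequality give
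\begin{equation}\label{square}
P^2\le\Pr\big(\ed(X,X^g)\le(\gamma_{\ed}-2\delta)n\big).
\end{equation}

Let $e(a,b)$ be the expected edit distance between independent uniform strings of lengths $a$ and $b$. Then
\[
2e(a,b)\ge e(a+b,a+b)\ge\gamma_{\ed}(a+b).
\]
By the bounded differences inequality and a union bound, w.h.p.\ all pairs of disjoint substrings $u,v$ of $X$ satisfy
\begin{equation}\label{disjoint}
\ed(u,v)\ge\gamma_{\ed}(|u|+|v|)/2-n^{2/3}.
\end{equation}
This remains true w.h.p.\ under $Q$.

Split an optimal alignment of $X$ and $X^g$ at the cuts of both frames. This gives $O(1)$ parts, each aligning a piece of one segment with a piece of one segment. Inequality \eqref{disjoint} applies whenever the two segments are different. Spacers have total length $o(n)$. The leaves that are aligned with themselves form a common subsequence of the two leaf orders. If the longest such subsequence has length $\lambda_h2^h$, we conclude that
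\[
\ed(X,X^g)\ge\gamma_{\ed}(1-\lambda_h)n-o(n).
\]

Let $\lambda,\lambda'$ be independent copies of $\lambda_{h-1}$. Then $\lambda_h$ is distributed as $(\lambda+\lambda')/2$ if $g$ does not exchange the two top sub-blocks, and as $\max(\lambda,\lambda')/2$ if it does. Hence
\[
\E\lambda_h^2\le\tfrac12\E\lambda^2+\tfrac12\cdot\tfrac24\E\lambda^2=\tfrac34\E\lambda_{h-1}^2 ,
\]
and $\E\lambda_h^2\le(3/4)^h$. Since $\gamma_{\ed}\le1$, inequality \eqref{square} gives
\[
P^2\le\Pr(\lambda_h\ge\delta)+o(1)\le(3/4)^h/\delta^2+o(1).
\]
Taking $h$ large proves Theorem~\ref{main}(b). It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{relation}]
Let $R\subset\Sigma^s\times\Sigma^s$ be the set of pairs at distance at most $D$. By Lemma~\ref{rate}, its density is $\pi_R=n^{-\beta\theta I(4\eps/\theta)/4+o(1)}$. Let $w(u)\in[q^{-s},1]$ be the fraction of strings $v$ with $(u,v)\in R$. Its mean is $\pi_R$.

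There are $O(L)$ dyadic ranges for $w$. Hence, for some $A$ and $A'$, the set
\[
R_0=\{(u,v)\in R:\ w(u)\in[A,2A),\ w(v)\in[A',2A')\}
\]
has density $\Omega(\pi_R/L^2)$. By Markov's inequality, its density is also at most $(\pi_R/A)(\pi_R/A')$. So $AA'=O(L^2\pi_R)$.

Relate $u_1u_2$ to $v_1v_2$ if $(u_1,v_1)$ and $(v_2,u_2)$ both lie in $R_0$, or if $(v_1,u_1)$ and $(u_2,v_2)$ both do. This relation is symmetric, and related strings are within distance $2D$ by (D2). Its density is $\pi=\pi_R^2n^{o(1)}$. Each string is related to at most a fraction $8AA'=n^{o(1)}\sqrt\pi$ of all strings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{moment}]
A cut of a frame is open exactly when an interval of $L-2k-1$ integers contains no read position. This has probability $\omega=n^{-\alpha(1-\theta)+o(1)}$. Any fixed number $c$ of cuts at mutual distances above $2L$ are all open with probability $(1+o(1))\omega^c$, and their flanks are independent. So each frame is valid with probability $(1+o(1))(\omega\pi)^{2m}$. Also,
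\[
n\omega\pi=n^{\varphi(\theta)/2+o(1)} .
\]

Fix a frame $f$. Call a cut of another frame $f'$ \emph{old} if it is within $2L$ of a cut of $f$, and \emph{new} otherwise. At most $n^{2m-j+o(1)}$ frames $f'$ have exactly $j$ old cuts.

Condition on $f$ being valid. The new cuts are all open with probability $(1+o(1))\omega^{2m-j}$. Their flanks remain uniform and independent of each other and of the flanks of the old cuts. A pair of partners with two new cuts has related flanks on both sides with probability $\pi^2$. For a pair with one new cut, this probability is at most $n^{o(1)}\pi$ by Lemma~\ref{relation}, whatever the flanks of the old cut are. Therefore $f'$ is valid with conditional probability at most $n^{o(1)}(\omega\pi)^{2m-j}$. When $j=0$, the probability is $(1+o(1))(\omega\pi)^{2m}$.

Summing over $f$ and $f'$ gives
\[
\frac{\E Z^2}{(\E Z)^2}\le1+o(1)+\sum_{j=1}^{2m}n^{o(1)}(n\omega\pi)^{-j}=1+o(1).
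\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Concluding Remarks}

The threshold has the same origin on both sides. Two corrupted copies of one overlap can differ by $2D$, so a test that accepts them can also accept overlaps whose sources differ by $4D$. Conversely, an adversary can exploit a repeat at distance $4D$. Crossing over at its center leaves each read with half of the differences, and reporting a midpoint halves them again. Since the two arguments meet, unlimited computation does not enlarge the feasible region, except possibly on its boundary.

Some questions remain. We have not treated the boundary $\Phi=0$. The threshold for layouts holds at every error rate, but we have determined the best approximation factor only in the limit $\eps\to0$; its exact value at a fixed $\eps$ is open. For the edit metric, $\gamma$ and $I$ have no known closed form, so numerical values of the threshold require estimates of these limits. Finally, \cite{GMR} also asks for limits in terms of the approximate repeats of an arbitrary genome. The midpoint strategy applies to any genome with a valid frame, but our algorithm relies on such repeats being absent at the tested overlaps.

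\end{document}
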